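\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{A\arabic{assumption}}

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Eq}{\mathcal{E}}

\begin{document}

\title{An Elementary Convergence Proof for Stochastic Approximation\\ in Queueing Games}
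\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the stochastic-approximation algorithm of Ravner and Snitkovsky converges almost surely to the set of symmetric Nash equilibria of a queueing game. The proof rests on one inequality for squared distances and on martingale convergence, with no differential equation. The theorem as originally stated is true for two actions, but we show that it is false for three or more. We therefore add one assumption: either the equilibrium values of the potential contain no interval, or the utility is one-sided Lipschitz. This assumption holds in every queueing model for which the original paper verifies its hypotheses.
\end{abstract}

\section{Introduction}

This paper gives an elementary convergence proof for a simulation-based method of computing equilibria in queueing games. The method, due to Ravner and Snitkovsky \cite{RS}, simulates one regeneration cycle, moves the strategy in the direction of the utilities accumulated in that cycle, and projects back onto the simplex. Their main result \cite[Theorem~5]{RS} asserts that under four assumptions, \ref{A1}--\ref{A4} below, the iterates approach the set of equilibria almost surely. It is derived from the theory of projected ordinary differential equations (ODEs) in \cite{KY}.

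That statement cannot be proved in its literal generality, because it has counterexamples whenever there are at least three actions. We prove it exactly as stated for two actions. For any number of actions we prove its full conclusion under one extra assumption, \ref{A5}, and we also establish weaker forms of convergence without that assumption.

\subsection{A motivating example -- The unobservable M/G/1 queue}

Customers join a stable M/G/1 queue with probability $p_1$ and balk with probability $p_2$. With reward $R$, waiting cost $C>0$ and service rate $\mu$, the utilities of the two actions are $\bu(\bp)=(R-C(w(p_1)+1/\mu),\,0)'$, where the mean workload $w$ is increasing. If $\bp^e$ is a mixed equilibrium, then
\[
\bu(\bp)'(\bp^e-\bp)=C\,\big(w(p_1^e)-w(p_1)\big)(p_1^e-p_1)>0\qquad\text{for }\bp\neq\bp^e.
\]
A small step in the direction $\bu(\bp)$ therefore shortens the distance to $\bp^e$, and projection cannot lengthen it. Convergence follows by tracking the squared distance, as Robbins and Monro did \cite{RM}.

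In a general game no single strategy attracts all the others, but the argument still works locally. Given a strategy $\bx$ that is not an equilibrium, pick a nearby strategy $\bq$ that is a better response to $\bx$. Then $\bq$ attracts the iterates around it for as long as the potential of the game has not fallen appreciably below its value at $\bx$. During that time the iterates cannot escape from a small ball around $\bq$. Nor can that time last forever, since a squared distance cannot become negative. Hence the potential must fall. This is the core of our proof, and it makes no distinction between the interior and the boundary of the simplex.

\subsection{Outline and main results}

\textbf{Theoretical results.} Section~\ref{sec:model} recalls the game. Section~\ref{sec:SA} states the convergence theorem (Theorem~\ref{thm:main}), the counterexample (Proposition~\ref{prop:counter}), and an averaged form of convergence that needs only the original assumptions (Proposition~\ref{prop:avg}). The entire proof of Theorem~\ref{thm:main} is in Appendix~\ref{app:main}. Its only probabilistic inputs are the cycle formula for regenerative sequences and the almost-sure convergence of $L^2$-bounded martingales.

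\textbf{Applications.} Section~\ref{sec:apps} shows that the extra assumption is automatic in the applications of \cite[Section~4]{RS}. Section~\ref{sec:obs} treats games with state information.

\subsection{Related literature}

\textbf{The ODE method.} The usual analysis interpolates the iterates, proves that the shifted paths are relatively compact, identifies their limits as solutions of a projected ODE, and studies those solutions; see Kushner and Yin \cite{KY} and, without projection, Bena\"im \cite{B}. Borowski and Miasojedow \cite{BM} report a gap in the compactness step of \cite[Theorem~5.2.1]{KY} and fill it for hyperrectangles. Davis et al.\ \cite{DDKL}, building on Duchi and Ruan \cite{DR}, and Majewski et al.\ \cite{MMM} carry out the program for projected subgradient methods under the weak Sard condition, our \ref{A5}(i). Lemma~\ref{lem:descent} below replaces all four steps.

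\textbf{Discrete-time arguments.} The scheme of combining local descent with a level-crossing argument goes back to Nurminskii \cite{N}. Ermoliev and Norkin \cite{EN} apply it to projected stochastic generalized gradients and obtain conclusions of the form of Theorem~\ref{thm:main}. This is the closest earlier work, and the crossing argument also appears in \cite{DDKL}. Our simplification is the proof of local descent by comparison with one fixed point, which needs neither normal cones nor estimates of the accumulated projection terms. Under \ref{A5}(ii) we also use the Moreau envelope as a Lyapunov function, an idea of Davis and Drusvyatskiy \cite{DD}. For Lipschitz gradients, almost-sure stationarity of the proximal stochastic gradient method is proved by Li and Milzarek \cite{LM}.

\textbf{Non-convergence.} Whitney \cite{W} found a $C^1$ function that is not constant on an arc of critical points. R\'ios-Zertuche \cite{RZ} closed an arc of this kind into a loop, and used local corrections of the objective to produce a subgradient sequence with non-critical accumulation points for a nonsmooth function. Our counterexample follows his design, with a $C^1$ function and arbitrary prescribed step sizes. Proposition~\ref{prop:avg} is an analogue of the criticality of essential accumulation points, shown by Bolte et al.\ \cite{BPR}.

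\subsection{Notation}

Vectors are columns, $'$ denotes transposition, and $\Vert\cdot\Vert$ is the Euclidean norm. We write $\Delta\subset\mathbb{R}^k$ for the probability simplex, $\pi_\Delta$ for the nearest-point projection onto it, and $\mathbf{e}$ for the all-ones vector. The matrix $\bH$ projects orthogonally onto $\mathcal{H}=\{\bx:\mathbf{e}'\bx=0\}$. We often use that $\bx'(\bq-\bp)=(\bH\bx)'(\bq-\bp)$ for $\bp,\bq\in\Delta$. Convergence to a set means that the distance to it tends to zero.

\section{Model and preliminaries}\label{sec:model}

\textbf{The model.} We work in the setting of \cite[Section~2]{RS}. Customers arrive in a renewal stream, and each draws one of $k\geq2$ actions from a common strategy $\bp\in\Delta$. Customer $j$ finds the system in state $X_j$. The system starts empty, $X_1=0$, and regenerates at every arrival to an empty system. The cycle length is $L=\inf\{j\geq1:X_{j+1}=0\}$, with mean $\ell(\bp)=\E_\bp L\geq1$.

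The values of the $k$ actions form a vector $\bv(X,Y)$, a function of the state and of a random outcome $Y$. As in \cite{RS}, both $\bv$ and the law of $Y$ may depend on $\bp$. Put $\overline{\bv}(X)=\E_\bp[\bv(X,Y)\mid X]$. The utility vector is
\[
\bu(\bp)=\E_\bp\,\overline{\bv}(X(\bp)),
\]
where $X(\bp)$ is the stationary state at arrivals, and the expectation is assumed to exist and be finite.

\textbf{Equilibrium strategies.} The largest gain available to a deviating customer is
\[
\rho(\bp)=\max_{\bq\in\Delta}\bu(\bp)'(\bq-\bp)\geq0 .
\]
The set of symmetric Nash equilibria is $\Eq=\{\bp\in\Delta:\rho(\bp)=0\}$. If $\bH\bu$ is continuous, then $\rho$ is continuous and $\Eq$ is closed.

\section{The algorithm and its convergence}\label{sec:SA}

\subsection{The cycle estimator}

For a regenerative sequence with $\E L<\infty$ and stationary state $X$, the classical cycle formula states that $\E\sum_{j=1}^L\phi(X_j)=\E L\cdot\E\phi(X)$ whenever $\phi(X)$ is integrable \cite[Ch.~VI]{A}. Thus
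\begin{equation}\label{eq:mean}
\bG=\sum_{j=1}^L\overline{\bv}(X_j)\qquad\text{satisfies}\qquad \E_\bp\bG=\ell(\bp)\bu(\bp).
\end{equation}
Starting from any $\bp_1\in\Delta$, and with step sizes $\gamma_n>0$, the algorithm is
\begin{equation}\label{eq:SA}
\bp_{n+1}=\pi_\Delta(\bp_n+\gamma_n\bG_n),
\end{equation}
where $\bG_n$ is computed from a fresh cycle simulated under $\bp_n$.

\subsection{Assumptions and main result}

The first four assumptions are those of \cite{RS}. The fifth is our addition.

\begin{assumption}\label{A1}
$\E_\bp L^2<\infty$ for each $\bp\in\Delta$.
\end{assumption}
\begin{assumption}\label{A2}
$\sup_{\bp\in\Delta}\E_\bp\Vert\bG\Vert^2<\infty$.
\end{assumption}
\begin{assumption}\label{A3}
$\bH\bu$ is continuous and equals $-\nabla u^*$ for a differentiable potential $u^*:\Delta\to\mathbb{R}$.
\end{assumption}
\begin{assumption}\label{A4}
$\sum_n\gamma_n=\infty$ and $\sum_n\gamma_n^2<\infty$.
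\end{assumption}
\begin{assumption}\label{A5}
At least one of the following holds:
\begin{enumerate}
\item[(i)] the set $u^*(\Eq)$ contains no interval of positive length;
\item[(ii)] for some $K$, $(\bu(\bq)-\bu(\bp))'(\bq-\bp)\leq K\Vert\bq-\bp\Vert^2$ for all $\bp,\bq\in\Delta$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4}, and let $U_n=u^*(\bp_n)$. With probability one:
\begin{enumerate}
\item[(a)] every accumulation point $\bx$ of $\{\bp_n\}$ with $u^*(\bx)=\liminf U_n$ is an equilibrium;
\item[(b)] every number strictly between $\liminf U_n$ and $\limsup U_n$ belongs to $u^*(\Eq)$;
\item[(c)] if \ref{A5} holds as well, then $U_n$ converges and $\bp_n\to\Eq$.
\end{enumerate}
\end{theorem}

Part (c) gives the conclusion of \cite[Theorem~5]{RS}. The corollary drawn from that theorem \cite[Corollary~6]{RS} needs no correction.

\begin{corollary}\label{cor:finite}
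If \ref{A1}--\ref{A4} hold and $\Eq$ is finite, then $\bp_n$ converges almost surely to a (possibly random) equilibrium.
\end{corollary}

\subsection{Discussion of the added assumption}

Condition (i) holds if $\Eq$ is countable, and it always holds if $k=2$ (Proposition~\ref{prop:apps}). Condition (ii) holds if $\bH\bu$ is Lipschitz or $u^*$ is convex. We do not claim that \ref{A5} is necessary for convergence in a given game, but it cannot be deleted from the theorem.

\begin{proposition}\label{prop:counter}
Let $k\geq3$, and let $\{\gamma_n\}$ be any sequence satisfying \ref{A4}. There are a game satisfying \ref{A1}--\ref{A3} and an initial strategy for which the sequence \eqref{eq:SA} is deterministic and does not converge to $\Eq$.
\end{proposition}

The proof is in Appendix~\ref{app:counter}. In the example, the iterates creep uphill along an arc of equilibria, slide back down through non-equilibrium strategies, and repeat this forever. The proof in \cite{RS} takes the iterates to approach the union of the limit sets of individual ODE solutions, and this is the step that fails. The ODE method only yields a chain-recurrent set \cite{B}, which may be larger. The example uses the model's freedom to let $\bv$ depend on $\bp$. We do not know whether one exists when $\bp$ acts only through the actions drawn within a cycle.

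\subsection{Approximate equilibrium on average}

Even without \ref{A5}, excursions away from equilibrium take up a vanishing share of the run. We measure this share by the effective step sizes
\[
\alpha_n=\gamma_n\ell(\bp_n)\geq\gamma_n .
\]
The next result is proved in Appendix~\ref{app:avg}.

\begin{proposition}\label{prop:avg}
Under \ref{A1}--\ref{A4}, $\ \sum_{j\leq n}\alpha_j\rho(\bp_j)^2\big/\sum_{j\leq n}\alpha_j\to0$ almost surely.
\end{proposition}

\section{Applications}\label{sec:apps}

Assumptions \ref{A1}--\ref{A3} are verified in \cite[Propositions~8 and~9]{RS} for two families of games. One is a routing game with two actions. The other, which includes the M/G/1 example, consists of $k-1$ parallel GI/G/1 queues with total arrival rate $\lambda$. A customer who joins queue $m$ at workload $x$ receives $\nu_m(x+Y_m)$, where $Y_m$ is the service time, and one who balks receives zero. The following result, proved in Appendix~\ref{app:apps}, shows that both convergence statements stand under their original hypotheses.

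\begin{proposition}\label{prop:apps}
(a) If $k=2$, then \ref{A3} implies \ref{A5}(i). (b) For parallel queues with $\lambda\E Y_m<1$, $\E Y_m^4<\infty$ and $\nu_m$ Lipschitz for every $m$, the utility $\bu$ is Lipschitz, so \ref{A5}(ii) holds.
\end{proposition}

\section{State-dependent strategies}\label{sec:obs}

Suppose, as in \cite[Section~5]{RS}, that customers observe a signal $\psi(X)$ in a finite set $\mathcal{I}$, so that strategies range over $\mathcal{P}=\Delta^{\mathcal{I}}$. Replace $\overline{\bv}(X)$ by the vector with blocks $\overline{\bv}(X)\mathit{1}(\psi(X)=s)$, $s\in\mathcal{I}$, and define $\bu$ and $\bG$ from it as before. Let $\bH$ act on each block. Then \eqref{eq:mean} is unchanged, the equilibrium condition is $\max_{\bq\in\mathcal{P}}\bu(\bp)'(\bq-\bp)=0$, and the signal-by-signal update is \eqref{eq:SA} with $\pi_\mathcal{P}$ in place of $\pi_\Delta$.

The proof in Appendix~\ref{app:main} uses only that $\Delta$ is the convex hull of finitely many points. Theorem~\ref{thm:main} therefore holds with $\mathcal{P}$ in place of $\Delta$, which gives \cite[Theorem~10]{RS} with \ref{A5} added. Proposition~\ref{prop:counter}, read as a game with a single signal, shows that this theorem also needs a correction.

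\section{Concluding remarks}

The proof uses only that projection does not increase the distance to a feasible point, so the boundary of the strategy set needs no analysis. The mean cycle length enters only through $1\leq\ell(\bp)<\infty$, and need not be bounded or continuous. In particular, the second moment in \ref{A1} can be replaced by the first.

\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main} and auxiliary results}\label{app:main}

Let $\mathcal{F}_n$ be the history before the $n$-th cycle. Recall that $\alpha_n=\gamma_n\ell(\bp_n)\geq\gamma_n$, and put
\[
\bxi_n=\gamma_n\bG_n-\alpha_n\bu(\bp_n),\qquad
\zeta_n(\bq)=\gamma_n^2\Vert\bG_n\Vert^2-2\bxi_n'(\bq-\bp_n).
\]
For $\bq\in\Delta$ the projection satisfies $\Vert\bp_{n+1}-\bq\Vert\leq\Vert\bp_n+\gamma_n\bG_n-\bq\Vert$. Squaring gives
\begin{equation}\label{eq:basic}
\Vert\bp_{n+1}-\bq\Vert^2\leq\Vert\bp_n-\bq\Vert^2-2\alpha_n\bu(\bp_n)'(\bq-\bp_n)+\zeta_n(\bq).
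\end{equation}

\begin{lemma}\label{lem:noise}
If each $\bq_n\in\Delta$ is $\mathcal{F}_n$-measurable, then $\sum_n\zeta_n(\bq_n)$ converges almost surely. Moreover, almost surely,
\begin{equation}\label{eq:good}
\Vert\bp_{n+1}-\bp_n\Vert\to0\quad\text{and}\quad\sum_n\zeta_n(\bq)\text{ converges for all }\bq\in\Delta.
\end{equation}
\end{lemma}

\begin{proof}
By \ref{A2} and \ref{A4}, $\sum_n\gamma_n^2\Vert\bG_n\Vert^2$ has finite mean and so is almost surely finite. In particular, $\Vert\bp_{n+1}-\bp_n\Vert\leq\gamma_n\Vert\bG_n\Vert\to0$. By \eqref{eq:mean}, $\E[\bxi_n\mid\mathcal{F}_n]=0$ and $\E\Vert\bxi_n\Vert^2\leq\gamma_n^2\E\Vert\bG_n\Vert^2$. Since $\Delta$ is bounded, the partial sums of $\bxi_n'(\bq_n-\bp_n)$ form an $L^2$-bounded martingale, which converges almost surely. This proves the first claim. To complete \eqref{eq:good}, apply it to each vertex of $\Delta$ and note that $\zeta_n$ is affine.
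\end{proof}

\begin{lemma}\label{lem:descent}
Fix a sample path satisfying \eqref{eq:good}. Suppose that $\bp_m\to\bx\notin\Eq$ along a subsequence, and let $\bar c>u^*(\bx)$. Then there is $\eta>0$ such that, for every large $m$ in the subsequence, the sequence $U_m,U_{m+1},\dots$ falls below $u^*(\bx)-\eta$, and does so before it reaches $[\bar c,\infty)$.
\end{lemma}

\begin{proof}
Choose $\bb\in\Delta$ with $3\delta:=\bu(\bx)'(\bb-\bx)>0$. By convexity we may take $\Vert\bb-\bx\Vert\leq1$. For $r\in(0,1)$ let
\[
\bq=\bx+r(\bb-\bx),\qquad B=\{\bp\in\Delta:\Vert\bp-\bq\Vert\leq2r\}.
\]
All points of $B$ are within $3r$ of $\bx$. Hence by \ref{A3}, uniformly in $\bp\in B$ as $r\to0$,
\[
\bu(\bp)'(\bq-\bp)=\bu(\bx)'(\bq-\bx)-\bu(\bx)'(\bp-\bx)+o(r)=3\delta r+u^*(\bp)-u^*(\bx)+o(r).
\]
Fix $r$ so small that the last error is at most $\eta:=\delta r$ in absolute value, and $u^*<\bar c$ on $B$. Then
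\[
\bu(\bp)'(\bq-\bp)\geq\eta\qquad\text{on}\qquad B_+=\{\bp\in B:u^*(\bp)\geq u^*(\bx)-\eta\}.
\]
By \eqref{eq:good} and $\Vert\bx-\bq\Vert\leq r$, every large $m$ in the subsequence satisfies $\Vert\bp_m-\bq\Vert^2+\sum_{j=m}^{n-1}\zeta_j(\bq)\leq4r^2$ for all $n\geq m$. So whenever $\bp_j\in B_+$ for all $m\leq j<n$, summing \eqref{eq:basic} gives
\[
\Vert\bp_n-\bq\Vert^2+2\eta\sum_{j=m}^{n-1}\gamma_j\leq4r^2 .
\]
Since $\sum_j\gamma_j=\infty$, there is a first $n\geq m$ with $\bp_n\notin B_+$. For this $n$ the same inequality shows that $\bp_n\in B$. Thus $U_n<u^*(\bx)-\eta$, while $U_m,\dots,U_n<\bar c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event \eqref{eq:good}.

(a) If $\bx\notin\Eq$ is an accumulation point, Lemma~\ref{lem:descent} gives $\liminf U_n<u^*(\bx)$.

(b) Let $\liminf U_n<c<\bar c<\limsup U_n$. There are infinitely many $m$ such that $U_m\leq c$ and $U_{m+1},U_{m+2},\dots$ stays above $c$ until it reaches $[\bar c,\infty)$. Along a subsequence of these, $\bp_m$ and $\bp_{m+1}$ have a common limit $\bx$, and then $U_m\to u^*(\bx)=c$. These upward crossings contradict Lemma~\ref{lem:descent} unless $\bx\in\Eq$. Hence $c\in u^*(\Eq)$.

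(c) It suffices to show that $U_n$ converges. Indeed, all accumulation points are then equilibria by (a), and $\bp_n\to\Eq$ by compactness. Under \ref{A5}(i), convergence of $U_n$ is immediate from (b).

For \ref{A5}(ii), fix an integer $N\geq1$ and define the envelope
\[
W(\bp)=\min_{\bq\in\Delta}\big\{u^*(\bq)+\tfrac N2\Vert\bq-\bp\Vert^2\big\}.
\]
As $u^*$ is Lipschitz with constant $M=\max_\Delta\Vert\bH\bu\Vert$, we have $0\leq u^*-W\leq M^2/(2N)$. Let $\bq_n$ be the lexicographically first minimizer for $\bp=\bp_n$, which is $\mathcal{F}_n$-measurable, and put $\bd_n=N(\bq_n-\bp_n)$. Using $\bq_n$ as a candidate in $W(\bp_{n+1})$ and applying \eqref{eq:basic},
\begin{equation}\label{eq:env}
W(\bp_{n+1})\leq W(\bp_n)-\alpha_n\bu(\bp_n)'\bd_n+\tfrac N2\zeta_n(\bq_n).
\end{equation}
The first-order condition at the minimizer is
\begin{equation}\label{eq:foc}
\bu(\bq_n)'(\bq-\bq_n)\leq\bd_n'(\bq-\bq_n)\qquad\text{for all }\bq\in\Delta,
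\end{equation}
and the choice $\bq=\bp_n$ gives $\bu(\bq_n)'\bd_n\geq\Vert\bd_n\Vert^2$. For $N\geq K$, \ref{A5}(ii) now yields $\bu(\bp_n)'\bd_n\geq(1-K/N)\Vert\bd_n\Vert^2\geq0$. By \eqref{eq:env} and Lemma~\ref{lem:noise}, the bounded sequence $W(\bp_n)$ is almost surely the sum of a nonincreasing sequence and a convergent one, so it converges. Therefore $\limsup U_n-\liminf U_n\leq M^2/(2N)$ almost surely. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Condition \ref{A5}(i) holds, so $\bp_n\to\Eq$. Since $\Vert\bp_{n+1}-\bp_n\Vert\to0$, the equilibrium nearest to $\bp_n$ is eventually constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}\label{app:counter}

We use Whitney's theorem \cite{W}: \emph{there are a $C^1$ function $f:\mathbb{R}^2\to\mathbb{R}$ and an arc $\Gamma$ (a homeomorphic image of $[0,1]$) such that $\nabla f=0$ on $\Gamma$ and $f$ is not constant on $\Gamma$.}

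\begin{proof}
\textbf{A loop.} Join two points of $\Gamma$ with different values of $f$ by a segment. The derivative of $f$ along the segment vanishes on $\Gamma$, so the total increment of $f$ is the sum of its increments over the open intervals of the segment complementary to $\Gamma$. One of these increments is nonzero. This gives a segment $I$ that meets $\Gamma$ exactly in its endpoints $a,b$, with $f(a)\neq f(b)$. After a similarity of the plane, $a=(0,0)$ and $b=(1,0)$. Composing $f$ with a smooth function, we may assume that $f=0$ near $a$ and $f=1$ near $b$.

Let $h$ be a smooth nondecreasing function of the first coordinate, equal to $0$ near $a$ and $1$ near $b$, with $\nabla h\neq0$ at $z^*=(1/2,0)$. Then $f=h$ on an open set $O$ containing $a$ and $b$. The compact sets $I\setminus O$ and $\Gamma$ are disjoint, so some smooth $\chi$ equals $1$ near the first and $0$ near the second. The $C^1$ function $F=(1-\chi)f+\chi h$ agrees with $f$ near $\Gamma$ and with $h$ near $I$. Thus $\nabla F$ vanishes on $\Gamma$, is a nonnegative multiple of $(1,0)$ on $I$, and is nonzero at $z^*$.

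\textbf{An approximate orbit.} Build a path $y(t)$, $t\geq0$, from laps $i=1,2,\dots$. Lap $i$ runs from $a$ to $b$ along $I$ with velocity $\nabla F+(1/i,0)$. It then returns to $a$ at speed $1/i$ along a polygonal line lying within $1/i$ of $\Gamma$. Lap $i$ takes a finite time, at least $i$. The path is bounded and Lipschitz, approaches $\Gamma\cup I$, and visits $z^*$ in every lap. Away from its corners, $\dot y(t)-\nabla F(y(t))\to0$ as $t\to\infty$. With $t_n=\sum_{j<n}\gamma_j$ we have $t_n\to\infty$ and $\gamma_n\to0$, so uniform continuity of $\nabla F$ on bounded sets gives
\[
y(t_{n+1})=y(t_n)+\gamma_n\nabla F(y(t_n))+o(\gamma_n).
\]
A planar arc is nowhere dense. We can therefore choose distinct points $z_n\notin\Gamma\cup I$ with $\Vert z_n-y(t_n)\Vert\leq\min(\gamma_1,\dots,\gamma_n)/n$. Then
\[
z_{n+1}=z_n+\gamma_n\big(\nabla F(z_n)+\epsilon_n\big)\qquad\text{for some vectors }\epsilon_n\to0 .
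\]
All accumulation points of $\{z_n\}$ lie in $\Gamma\cup I$, and $z^*$ is one of them.

\textbf{An exact orbit.} Let $3r_n$ be the distance from $z_n$ to $\{z^*\}\cup\{z_j:j\neq n\}$. It is positive, because $z_n$ is not an accumulation point. The closed discs with centers $z_n$ and radii $r_n$ are disjoint and avoid $z^*$. Take a smooth $\beta$ supported in the unit disc with $\beta(0)=1$, and set
\[
\tilde F(z)=F(z)+\sum_n\beta\Big(\frac{z-z_n}{r_n}\Big)\,\epsilon_n'(z-z_n).
\]
The summands have disjoint supports, and the $n$-th summand and its gradient are uniformly $O(\Vert\epsilon_n\Vert)$. So the series converges uniformly together with its gradients, and $\tilde F$ is $C^1$. By construction, $z_{n+1}=z_n+\gamma_n\nabla\tilde F(z_n)$ and $\nabla\tilde F(z^*)\neq0$.

\textbf{The game.} As $k\geq3$, there is a $k\times2$ matrix $\bJ$ with orthonormal columns in $\mathcal{H}$. Let $T(z)=\mathbf{e}/k+\sigma\bJ z$, with $\sigma>0$ so small that $T$ maps the closure of $\{z_n\}$ into the relative interior of $\Delta$. Define
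\[
u^*(\bp)=-\sigma^2\tilde F(\bJ'\bp/\sigma),\qquad \bu(\bp)=-\nabla u^*(\bp)=\sigma\bJ\nabla\tilde F(\bJ'\bp/\sigma)\in\mathcal{H}.
\]
Let customers arrive at unit intervals and need half a unit of service, whatever their action. Let the value vector under $\bp$ be $\bv\equiv\bu(\bp)$. Then $L=1$ and $\bG=\bu(\bp)$, so \ref{A1}--\ref{A3} hold.

Since $\bu(T(z))=\sigma\bJ\nabla\tilde F(z)$, the algorithm started at $T(z_1)$ produces $\bp_n=T(z_n)$. This sequence accumulates at the interior point $\bx=T(z^*)$, where $\bu(\bx)\neq0$. For small $t>0$ the strategy $\bx+t\bu(\bx)$ is a profitable deviation from $\bx$. Hence $\bx$ lies outside the closed set $\Eq$, and $\bp_n\not\to\Eq$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:avg}}\label{app:avg}

\begin{proof}
Relations \eqref{eq:env} and \eqref{eq:foc} were derived without \ref{A5}. From $\bu(\bq_n)'\bd_n\geq\Vert\bd_n\Vert^2$ we get $\Vert\bd_n\Vert\leq M$, and so $\Vert\bq_n-\bp_n\Vert\leq M/N$. Since $\Delta$ has diameter $\sqrt2$, \eqref{eq:foc} gives $\rho(\bq_n)\leq\sqrt2\Vert\bd_n\Vert$. Thus $\bu(\bq_n)'\bd_n\geq\rho(\bq_n)^2/2$.

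Given $\epsilon>0$, uniform continuity of $\bH\bu$ and $\rho$ lets us fix $N$ such that $\bu(\bp_n)'\bd_n\geq\rho(\bp_n)^2/2-\epsilon$ for all $n$. By \eqref{eq:env} and Lemma~\ref{lem:noise}, the sums $\sum_{j\leq n}\alpha_j(\rho(\bp_j)^2/2-\epsilon)$ are then almost surely bounded above. Divide by $\sum_{j\leq n}\alpha_j\to\infty$, and let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Proofs for the applications}\label{app:apps}

\begin{proof}[Proof of Proposition \ref{prop:apps}]
(a) The function $g(s)=u^*(s,1-s)$ is $C^1$, with derivative $u_2-u_1$. This derivative vanishes at every equilibrium with $0<s<1$. For $\epsilon>0$, the set $\{s\in(0,1):|dg/ds|<\epsilon\}$ is a disjoint union of open intervals, whose images under $g$ have total length at most $\epsilon$. Hence $u^*(\Eq)$ has measure zero.

(b) Fix a queue and drop its index. Let $A_j$ be inter-arrival times, $Y_j$ service times and $V_j$ uniform on $(0,1)$, all independent. When the queue is joined with probability $s$, Lindley's recursion shows that the stationary workload at arrivals has the law of
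\[
Q(s)=\sup_{n\geq0}S_n(s),\qquad S_n(s)=\sum_{j=1}^n\big(\mathit{1}(V_j\leq s)Y_j-A_j\big).
\]
Spitzer's identity for random walks states that $\E Q(s)=\sum_{n\geq1}\E[S_n(s)^+]/n$ \cite[Ch.~VIII]{A}. For $s<t$,
\[
0\leq S_n(t)^+-S_n(s)^+\leq\mathit{1}(S_n(1)>0)\sum_{j=1}^n\mathit{1}(s<V_j\leq t)Y_j .
\]
Since $S_n(1)$ does not depend on the $V_j$, taking expectations and summing gives
\[
\E Q(t)\leq\E Q(s)+\kappa(t-s),\qquad \kappa=\sum_{n\geq1}\E\big[Y_1\mathit{1}(S_n(1)>0)\big].
\]
To bound $\kappa$, choose $\tau$ with $\E\min(A_1,\tau)>\E Y_1$. The variables $Y_j-\min(A_j,\tau)$ have negative mean and a finite fourth moment. Markov's inequality for the fourth power of their centered sum gives $\P(S_n(1)>0)=O(n^{-2})$. By H\"older's inequality the $n$-th term of $\kappa$ is $O(n^{-3/2})$, so $\kappa<\infty$.

As $Q(0)=0$ and $Q$ is nondecreasing, we conclude that $\E|Q(t)-Q(s)|\leq\kappa|t-s|$. The utility of joining this queue is $\E\,\nu(Q(s)+Y)$, with $Y$ an independent service time. It is therefore Lipschitz in $s$. The utility of balking is constant, so $\bu$ is Lipschitz.
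\end{proof}

\end{document}
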